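\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\one}{\mathds{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Vp}{V^0_{\rm per}}
\newcommand{\rp}{\rho^0_{\rm per}}
\newcommand{\Ep}{E_{\rm per}}
\newcommand{\Fc}{F_{\rm crys}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of polaron binding]{A short proof of the binding theorems for polarons in a mean-field quantum crystal}
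\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin and Rougerie proved that an electron coupled to the reduced Hartree-Fock Fermi sea of an insulator always forms a polaron, and that minimizing sequences for $N$ electrons are compact up to translations exactly when binding inequalities of HVZ type hold. We give a short, self-contained proof of both theorems. The binding of one electron follows from an explicit trial state, in which a block of the Fermi sea is pushed away from the electron. Compactness follows from a finite-rank decomposition of the polarization and the IMS formula. The proof uses no macroscopic limit, no spatial localization of the Fermi sea and no Fock space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An electron placed in an insulator pushes the electrons of the host away from it. This digs a potential well in which it may be trapped, and the trapped electron together with the deformation is a \emph{polaron}. Several electrons can share one well, but only if the gain outweighs their Coulomb repulsion.

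In Pekar's theory the host is a continuous dielectric. The one-particle problem was then solved by Lieb~\cite{Lieb77}, and the existence of $N$-polarons was studied by Lewin~\cite{Lewin}. Lewin and Rougerie~\cite{LR-macro} replaced the dielectric by the microscopic crystal of Canc\`es, Deleurence and Lewin~\cite{CDL}. The deformation is now an operator $Q$, the change in the density matrix of the Fermi sea, and the energy has the form
\begin{equation}\label{eq:intro}
\langle\Psi,H_N(V_Q)\Psi\rangle+\cF[Q].
\end{equation}
Here $H_N(V_Q)$ is the Hamiltonian of $N$ electrons in the crystal, $V_Q$ is the potential created by the deformation, and $\cF[Q]\geq0$ is its cost. Let $E(N)$ be the infimum of~\eqref{eq:intro}. In~\cite{LR} they proved that $E(1)$ is always attained, and that for $N\geq2$ the compactness of minimizing sequences is equivalent to the \emph{binding inequalities} $E(N)<E(k)+E(N-k)$.

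Their proof, the only one we know of, has three substantial components. First, to show that one electron gains energy by polarizing the crystal, it uses the derivation of Pekar's interaction in~\cite{LR-macro}, which builds on the theory of the dielectric matrix in~\cite{CL}. Second, to show that distant charges decouple, it localizes $Q$ in space. Ordinary cut-offs violate the Pauli principle, so modified ones are used, at the price of a long series of commutator estimates. Third, the many-body problem is treated by the geometric methods in Fock space of~\cite{Lewin}.

In this paper we prove the same theorems, under the same assumptions, without any of these components. There are two main observations.
\begin{itemize}
\item \emph{The dielectric constant need not be computed.} Confine the electron to a ball of radius $\lambda$, which costs $O(\lambda^{-2})$, and shift a nearby block of the Fermi sea, also of size $\lambda$, by a distance $t$. This gains $ct\lambda$ and costs $Ct^2\lambda^3$. For $t$ a small multiple of $\lambda^{-2}$ the net gain is of order $\lambda^{-1}$, so the electron binds.
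\item \emph{The Fermi sea need not be localized in space.} To separate a sequence $(Q_n)$ from its weak limit, one can use finite-rank projectors which commute with the unperturbed Fermi sea. The Pauli principle is preserved exactly, and the error is a finite-rank operator to which Rellich's theorem applies.
\end{itemize}
The second observation splits the \emph{polarization} into two admissible pieces. We can therefore keep $Q$ as a variable in~\eqref{eq:intro} and argue with linear operators, instead of studying the nonlinear energy obtained by minimizing over $Q$.

This last step adapts an argument of Anapolitanos and Griesemer~\cite[Section~3]{AG} for the Pekar-Tomasevich functional, which combines the linearization of Frank, Lieb, Seiringer and Thomas~\cite{FLST} with the IMS formula. In that model the polarization is split by cutting the electronic density in two, which is not possible here. The idea of localizing with operators that commute with the Fermi sea comes from~\cite{HLS,CDL,LR}. Our finite-rank projectors are those of the classical proof of the Weyl-von Neumann theorem (see~\cite{Halmos}), and the resulting Lemma~\ref{lem:replace} is in the spirit of the Brezis-Lieb lemma~\cite{BL}. The use of a widely spread electron as a trial state is taken from~\cite{LR}. Our displacement of the Fermi sea rests on the same kind of commutator identity as the $f$-sum rule.

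\section{Statement of the main results}

\subsection{The crystal}
We describe the setting of~\cite{CDL,LR}. Let $\cL$ be a lattice of $\R^3$ with unit cell $\Gamma$. The nuclei are given by an $\cL$-periodic, locally finite measure $\mu^0_{\rm per}\geq0$, with integer mass $Z\geq1$ per cell. The unperturbed Fermi sea is a projector $P=\gamma^0_{\rm per}$, with density $\rp$, which solves
\[
P=\one_{(-\infty,0)}(H),\qquad H=-\tfrac12\Delta+\Vp-\varepsilon_{\rm F},\qquad -\Delta\Vp=4\pi(\rp-\mu^0_{\rm per}),\qquad\int_\Gamma\rp=Z,
\]
where $\Vp$ is $\cL$-periodic.

\begin{assumption}[Insulating host]\label{ass:gap}
The Fermi level $\varepsilon_{\rm F}$ lies in a gap between the bands $Z$ and $Z+1$. In particular $0\notin\sigma(H)$.
\end{assumption}

Since $\Delta\Vp$ is a locally finite measure, $\Vp\in L^2_{\rm loc}$. A periodic $L^2_{\rm loc}$ potential is $\Delta$-bounded with relative bound zero~\cite[Theorem~XIII.96]{RS4}. Hence $H$ is self-adjoint on $H^2(\R^3)$ and bounded below, and $P$ is bounded from $L^2$ to $H^2$. We set $P^\perp=1-P$ and $A=|H|^{1/2}$. By Assumption~\ref{ass:gap}, the norm $\norm{Af}_{L^2}$ is equivalent to $\norm{f}_{H^1}$.

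Let $\gS^1$ and $\gS^2$ denote the trace class and the Hilbert-Schmidt class, and write $Q^{--}=PQP$ and $Q^{++}=P^\perp QP^\perp$. The space $\cQ$ consists of the self-adjoint operators for which
\[
\norm{Q}_\cQ=\norm{AQ}_{\gS^2}+\norm{AQ^{++}A}_{\gS^1}+\norm{AQ^{--}A}_{\gS^1}
\]
is finite. This norm is equivalent to the one used in~\cite{CDL,LR}. The \emph{admissible} deformations are those obeying the Pauli principle,
\[
\cK=\{Q\in\cQ:\ 0\leq P+Q\leq1\}.
\]
For $Q\in\cQ$, the kinetic energy $T(Q)=\Tr_0(HQ)$ and the density $\rho_Q$ are defined by
\begin{align}
T(Q)&=\Tr\big(A(Q^{++}-Q^{--})A\big),\nonumber\\
\int_{\R^3}W\rho_Q&=\Tr_0(QW)=\Tr\big((Q^{++}+Q^{--})W\big)+2\Re\Tr\big(QP^\perp WP\big)\label{eq:rho}
\end{align}
for all real $W\in C_c^\infty(\R^3)$. If $Q$ is trace-class, $\rho_Q$ is its usual density.

The Coulomb space $\cC$ is the real Hilbert space with inner product
\[
D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy=4\pi\int\frac{\overline{\hat f(k)}\,\hat g(k)}{|k|^2}\,dk .
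\]
It is the dual of $\dot H^1\subset L^6$, the completion of $C_c^\infty$ for the norm $\norm{\nabla W}_{L^2}$. Thus $L^{6/5}$ embeds in $\cC$, and $\rho\mapsto\rho*|x|^{-1}$ is an isomorphism from $\cC$ onto $\dot H^1$. We have $\rho_Q\in\cC$ (Lemma~\ref{lem:basic}), and we put
\[
V_Q=\rho_Q*|x|^{-1},\qquad \cF[Q]=T(Q)+\tfrac12D(\rho_Q,\rho_Q).
\]
The response of the crystal to an external charge $\nu\in\cC$ has the energy
\[
\Fc[\nu]=\inf_{Q\in\cK}\big(D(\nu,\rho_Q)+\cF[Q]\big).
\]

\subsection{The polarons}
Fix a mass $m>0$, let $h=-\Delta/(2m)+\Vp$, and define
\[
H_N(W)=\sum_{j=1}^N\big(h_{x_j}+W(x_j)\big)+\sum_{1\leq i<j\leq N}\frac1{|x_i-x_j|}
\]
as a quadratic form on $H^1(\R^{3N})$. By a \emph{wave function} we mean an antisymmetric $\Psi\in H^1(\R^{3N})$ with $\norm{\Psi}_{L^2}=1$. Its density is $\rho_\Psi(x)=N\int|\Psi(x,x_2,\dots,x_N)|^2dx_2\cdots dx_N$, and its energy is
\[
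\cE[\Psi]=\langle\Psi,H_N(0)\Psi\rangle+\Fc[\rho_\Psi].
\]
We denote by $E(N)$ the infimum of $\cE$ over wave functions. Note that
\begin{equation}\label{eq:joint}
\cE[\Psi]=\inf_{Q\in\cK}\cE[\Psi,Q],\qquad\text{where}\quad \cE[\Psi,Q]=\langle\Psi,H_N(V_Q)\Psi\rangle+\cF[Q].
\end{equation}
Translations act on all the particles at once, $\Psi\mapsto\Psi(x_1-a,\dots,x_N-a)$. If $a\in\cL$ and $Q$ is translated as well, then $\cE[\Psi,Q]$ is unchanged. The following two theorems are the main results of~\cite{LR}.

\begin{theorem}[One polaron always binds]\label{thm:one}
We have
\begin{equation}\label{eq:one}
E(1)<\Ep:=\inf\sigma(h).
\end{equation}
Every minimizing sequence for $E(1)$ has a subsequence which, after lattice translations, converges in $H^1(\R^3)$ to a minimizer. In particular, minimizers exist.
\end{theorem}

\begin{theorem}[HVZ theorem for $N$-polarons]\label{thm:HVZ}
Let $N\geq2$. The inequalities
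\begin{equation}\label{eq:binding}
E(N)<E(k)+E(N-k),\qquad k=1,\dots,N-1,
\end{equation}
hold if and only if every minimizing sequence for $E(N)$ has a subsequence which, after translations, converges in $H^1(\R^{3N})$ to a minimizer. The translations can then be taken in $\cL$.
\end{theorem}

\begin{remark}
The proof covers bosons as well: replace `antisymmetric' by `symmetric' throughout.
\end{remark}

Section~\ref{sec:crystal} contains two lemmas on the set $\cK$. We prove~\eqref{eq:one} in Section~\ref{sec:one}, and the remaining assertions, for all $N\geq1$ at once, in Section~\ref{sec:N}.

\section{Two properties of the crystal energy}\label{sec:crystal}

We write $Q_n\wto Q$ when $(Q_n)$ is bounded in $\cQ$ and converges to $Q\in\cQ$ in the weak operator topology.

\subsection{Coercivity and weak compactness}
The first lemma is part of the construction of the model in~\cite{CDL}. We include the proof because the nuclei are assumed to be smooth there.

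\begin{lemma}[Basic bounds]\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] For $Q\in\cQ$ we have $|T(Q)|+\norm{\rho_Q}_\cC\leq C\norm{Q}_\cQ$.
\item[(ii)] For $Q\in\cK$ we have $T(Q)\geq0$ and $\norm{Q}_\cQ\leq T(Q)+\sqrt{T(Q)}$. In particular, $\cF[Q]>0$ unless $Q=0$.
\item[(iii)] Every bounded sequence in $\cK$ has a subsequence such that $Q_n\wto Q\in\cK$. Moreover, $Q_n\wto Q$ implies $\rho_{Q_n}\wto\rho_Q$ weakly in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the density needs an argument. Let $W\in C_c^\infty$. By the theorems of Rellich and Sobolev, $A^{-1}WA^{-1}$ is compact, with norm at most $C\norm{\nabla W}_{L^2}$. This controls the first term of~\eqref{eq:rho}. For the second, take a contour around the negative spectrum of $H$ and write
\[
[P,W]=\frac1{2\pi i}\oint(z-H)^{-1}[H,W](z-H)^{-1}dz,\qquad [H,W]=-\frac12\sum_{k=1}^3\big(\partial_k W_k+W_k\partial_k\big),
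\]
where $W_k$ is multiplication by $\partial W/\partial x_k$. The resolvent is bounded from $L^2$ to $H^2$, and $\norm{W_k(1-\Delta)^{-1}}_{\gS^2}=C\norm{W_k}_{L^2}$. Hence $\norm{P^\perp WP}_{\gS^2}\leq\norm{[P,W]}_{\gS^2}\leq C\norm{\nabla W}_{L^2}$, and (i) follows by duality.

(ii) The constraint gives $Q^{++}\geq0\geq Q^{--}$, so the two trace norms in $\norm{Q}_\cQ$ add up to $T(Q)$. The inequality $(P+Q)^2\leq P+Q$ reads $Q^2\leq Q^{++}-Q^{--}$, so $\norm{AQ}_{\gS^2}^2\leq T(Q)$.

(iii) Apply the Banach-Alaoglu theorem to $AQ_n$ in $\gS^2$ and to $AQ_n^{\pm\pm}A$ in $\gS^1$. The constraint passes to the limit. So does~\eqref{eq:rho}, since $A^{-1}WA^{-1}$ is compact and $P^\perp WP\in\gS^2$.
\end{proof}

\subsection{Replacing the weak limit}
One would like to exchange the weak limit $Q$ of a sequence for another deformation $Q'$, by forming $Q_n-Q+Q'$. This operator need not be admissible. The next lemma provides an admissible substitute.

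\begin{lemma}[Replacement]\label{lem:replace}
Let $Q_n,Q,Q'\in\cK$ with $Q_n\wto Q$. There exist $Q_n'\in\cK$ such that
\begin{align}
\rho_{Q_n'}-\rho_{Q_n}&\to\rho_{Q'}-\rho_Q\quad\text{strongly in }\cC,\label{eq:rep-rho}\\
\cF[Q_n']-\cF[Q_n]&\to\cF[Q']-\cF[Q].\label{eq:rep-F}
\end{align}
\end{lemma}

\begin{proof}
The integer part $\lfloor H\rfloor$ of $H$ has pure point spectrum. Let $(\varphi_i)$ be an orthonormal basis of its eigenvectors, all of which lie in $H^2$, and let $\Pi_j$ be the projector onto the first $j$ of them. Then $\Pi_j\to1$ strongly, and $\Pi_j$ commutes with $P=\one_{(-\infty,0)}(\lfloor H\rfloor)$ and with $M=(1+|\lfloor H\rfloor|)^{1/2}$. Replacing $A$ by $M$ gives an equivalent norm on $\cQ$. Since $\Pi_jK\to K$ and $K\Pi_j\to K$ in $\gS^p$ for every $K\in\gS^p$, $p=1,2$, we obtain
\begin{equation}\label{eq:Pi}
\Pi_jQ'\Pi_j\to Q'\quad\text{and}\quad\Pi_j^\perp Q\Pi_j^\perp\to0\quad\text{in }\cQ,
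\end{equation}
where $\Pi_j^\perp=1-\Pi_j$. Define
\[
Q_{n,j}=\Pi_jQ'\Pi_j+\Pi_j^\perp Q_n\Pi_j^\perp .
\]
This operator belongs to $\cK$, because $P+Q_{n,j}=\Pi_j(P+Q')\Pi_j+\Pi_j^\perp(P+Q_n)\Pi_j^\perp$ lies between $0$ and $1$. With $S_n=Q_n-Q$ we have
\begin{equation}\label{eq:error}
Q_{n,j}-(Q_n-Q+Q')=(\Pi_jQ'\Pi_j-Q')+\Pi_j^\perp Q\Pi_j^\perp-R_{n,j},
\end{equation}
where
\[
R_{n,j}=S_n-\Pi_j^\perp S_n\Pi_j^\perp=\sum_{i=1}^j\big(|\varphi_i\rangle\langle g_{n,i}|+|g_{n,i}\rangle\langle\varphi_i|\big),\qquad g_{n,i}=\big(1-\tfrac12\Pi_j\big)S_n\varphi_i .
\]
Fix $j$ and let $n\to\infty$. The operators $AS_n$ are uniformly bounded and $S_n\wto0$, so $g_{n,i}\wto0$ weakly in $H^1$. Therefore
\[
T(R_{n,j})=2\Re\sum_{i\leq j}\langle g_{n,i},H\varphi_i\rangle\to0,\qquad
\rho_{R_{n,j}}=2\Re\sum_{i\leq j}\overline{g_{n,i}}\,\varphi_i\to0\quad\text{in }L^{6/5}.
\]
The second limit follows from H\"older's inequality, as $\varphi_i\in L^2$, while $g_{n,i}$ is bounded in $L^3$ and tends to $0$ in $L^3_{\rm loc}$.

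The first two terms on the right of~\eqref{eq:error} do not depend on $n$, and they tend to $0$ in $\cQ$ as $j\to\infty$ by~\eqref{eq:Pi}. Take $Q_n'=Q_{n,j(n)}$ with $j(n)\to\infty$ slowly enough. By Lemma~\ref{lem:basic}(i), we get~\eqref{eq:rep-rho} and $T(Q_n')-T(Q_n)\to T(Q')-T(Q)$. Finally,
\[
\norm{\rho_{Q_n'}}_\cC^2-\norm{\rho_{Q_n}}_\cC^2=D(\rho_{Q_n'}-\rho_{Q_n},\rho_{Q_n'}+\rho_{Q_n})\to\norm{\rho_{Q'}}_\cC^2-\norm{\rho_Q}_\cC^2,
\]
since the first argument converges strongly and the second weakly. This proves~\eqref{eq:rep-F}.
\end{proof}

We shall use the case $Q=0$ to glue two polarizations together, and the case $Q'=0$ to split one in two.

\section{Binding of one electron: Proof of (\ref{eq:one})}\label{sec:one}

In this section $\lambda\geq1$ is large, and the constants $c,C>0$ do not depend on it.

\subsubsection*{Step 1. The electron}
We use an averaging argument, as in~\cite{Lieb83}. Choose a normalized $\phi\in H^1$ with $\langle\phi,h\phi\rangle\leq\Ep+\lambda^{-2}$, and a real $\zeta\in C_c^\infty(B(0,1))$ with $\int\zeta^2=1$. Let $\zeta_y(x)=\lambda^{-3/2}\zeta((x-y)/\lambda)$. Then
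\[
\int\norm{\zeta_y\phi}_{L^2}^2\,dy=1,\qquad\int\langle\zeta_y\phi,h\,\zeta_y\phi\rangle\,dy=\langle\phi,h\phi\rangle+\frac{\norm{\nabla\zeta}_{L^2}^2}{2m\lambda^2}.
\]
Hence, for some $y$, there is a normalized $\psi$ supported in $B(y,\lambda)$ such that
\begin{equation}\label{eq:psi}
\langle\psi,h\psi\rangle\leq\Ep+C\lambda^{-2}.
\end{equation}
In particular $\norm{\psi}_{H^1}\leq C$, so the density $\nu=|\psi|^2$ satisfies $\norm{\nu}_\cC\leq C$.

\subsubsection*{Step 2. Displacing a block of the Fermi sea}
Fix a unit vector $e$, and a function $0\leq f\in C_c^\infty(B(3e,1))$ equal to $1$ on $B(3e,1/2)$. Set
\[
u(x)=f\Big(\frac{x-y}\lambda\Big),\qquad X=u\,\partial_e+\tfrac12(\partial_eu),\qquad B=P^\perp XP,
\]
where $\partial_e=e\cdot\nabla$. The skew-symmetric operator $X$ generates the flow of the vector field $ue$.

For $|\alpha|\leq2$, the operator $S=\partial^\alpha P$ is bounded, commutes with lattice translations, and satisfies $S=SP$. Thus
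\[
\norm{\one_\Gamma S}_{\gS^2}^2=\sum_{a\in\cL}\norm{\one_\Gamma S\one_{\Gamma+a}}_{\gS^2}^2=\sum_{a\in\cL}\norm{\one_{\Gamma-a}S\one_\Gamma}_{\gS^2}^2=\norm{SP\one_\Gamma}_{\gS^2}^2\leq Z\norm{S}^2 .
\]
The function $u$ and its derivatives are bounded uniformly in $\lambda$, and are supported in $O(\lambda^3)$ cells. Therefore $\norm{XP}\leq C$ and $\norm{XP}_{\gS^2}+\norm{\nabla XP}_{\gS^2}\leq C\lambda^{3/2}$. As $AP$ is bounded, this gives
\begin{equation}\label{eq:B}
\norm{B}\leq C,\qquad\norm{AB}_{\gS^2}+\norm{AB^*}_{\gS^2}\leq C\lambda^{3/2}.
\end{equation}
For $t>0$, our trial deformation is
\[
Q=-tQ_1+2t^2Q_2,\qquad Q_1=B+B^*,\qquad Q_2=BB^*-B^*B .
\]
Since $B=P^\perp BP$, we have $T(Q_1)=0$, and~\eqref{eq:B} yields
\begin{equation}\label{eq:Q12}
\norm{Q_1}_\cQ\leq C\lambda^{3/2},\qquad\norm{Q_2}_\cQ\leq C\lambda^3 .
\end{equation}
Moreover $Q\in\cK$ as soon as $2t\norm{B}\leq1$, because both
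\begin{align*}
2(P+Q)&=(P-2tB)(P-2tB)^*+(P-4t^2B^*B),\\
2(P^\perp-Q)&=(P^\perp+2tB)^*(P^\perp+2tB)+(P^\perp-4t^2BB^*)
\end{align*}
are then non-negative.

\subsubsection*{Step 3. The energy}
The density of $Q_1$ can be computed exactly. For real $W\in C_c^\infty$, formula~\eqref{eq:rho} gives
\[
\int W\rho_{Q_1}=2\Re\langle XP,P^\perp WP\rangle_{\gS^2}=2\Re\langle XP,WP\rangle_{\gS^2}-2\Re\langle PXP,PWP\rangle_{\gS^2}.
\]
The last term vanishes, since $PXP$ is skew-adjoint and $PWP$ is self-adjoint. With an orthonormal basis $(\phi_i)$ of the range of $P$, we find
\[
\int W\rho_{Q_1}=\sum_i2\Re\langle X\phi_i,W\phi_i\rangle=\sum_i\int W\,\partial_e\big(u|\phi_i|^2\big)=-\int u\rp\,\partial_eW .
\]
So $\rho_{Q_1}=\partial_e(u\rp)$. If $x\in B(y,\lambda)$ and $u(z)\neq0$, then $e\cdot(z-x)\geq\lambda$ and $|z-x|\leq5\lambda$. Hence, for such $x$,
\[
V_{Q_1}(x)=\int\frac{e\cdot(z-x)}{|z-x|^3}\,u(z)\rp(z)\,dz\geq\frac1{125\lambda^2}\int u\rp\geq c\lambda,
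\]
because $u=1$ on at least $c\lambda^3$ cells, each carrying the charge $Z$. It follows that $D(\nu,\rho_{Q_1})\geq c\lambda$. All the other terms are bounded using~\eqref{eq:Q12} and Lemma~\ref{lem:basic}(i), and we obtain
\[
D(\nu,\rho_Q)+\cF[Q]\leq-ct\lambda+C\big(t^2\lambda^3+t^4\lambda^6\big).
\]
Take $t=s\lambda^{-2}$ with $0<s\leq1$. Then $Q\in\cK$ for large $\lambda$, and by~\eqref{eq:psi}
\[
E(1)\leq\Ep+\frac C{\lambda^2}-\frac{cs-Cs^2}\lambda .
\]
Choosing first $s$ small and then $\lambda$ large proves~\eqref{eq:one}.\qed

\section{Compactness: Proof of Theorems \ref{thm:one} and \ref{thm:HVZ}}\label{sec:N}

Let $N\geq1$. Constants may now depend on $N$. We begin with three simple inequalities. First, set $E(0)=0$ and $H_0(W)=0$. By~\eqref{eq:joint} and the positivity of $\cF$,
\begin{equation}\label{eq:linear}
H_k(V_Q)+\cF[Q]\geq E(k)\qquad\text{for all }Q\in\cK\text{ and }k\geq0,
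\end{equation}
as forms on antisymmetric functions. Second, Hardy's inequality gives $\rho_\Psi*|x|^{-1}\leq C\norm{\Psi}_{H^1}$ for every wave function, hence $D(\rho_\Psi,\rho_\Psi)\leq C\norm{\Psi}_{H^1}$. Completing the square, we get
\begin{equation}\label{eq:coercive}
\cE[\Psi,Q]\geq\langle\Psi,H_N(0)\Psi\rangle-\tfrac12D(\rho_\Psi,\rho_\Psi)+T(Q)\geq c\norm{\Psi}_{H^1}^2+T(Q)-C .
\end{equation}
In particular $E(N)$ is finite. Third, the embedding $H^1(\Gamma)\subset L^4(\Gamma)$, applied in the variable $x_1$ on each cell, gives
\begin{equation}\label{eq:star}
\int|W|\rho_\Psi\leq C\norm{W}_*\norm{\Psi}_{H^1}^2,\qquad\text{where}\quad\norm{W}_*=\sup_{a\in\cL}\norm{W}_{L^2(\Gamma+a)}\leq C\norm{W}_{L^6}.
\end{equation}

\subsubsection*{Step 1. Subadditivity, and necessity of the binding inequalities}
Let $1\leq k\leq N-1$ and $\varepsilon>0$. Choose wave functions $\Psi',\Psi''$ of $k$ and $N-k$ particles, and $Q',Q''\in\cK$, such that
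\[
\cE[\Psi',Q']+\cE[\Psi'',Q'']<E(k)+E(N-k)+\varepsilon .
\]
By density we may assume that $\Psi'$ and $\Psi''$ have compact support. Let $\Psi_n''$ and $Q_n$ be the translates of $\Psi''$ and $Q''$ by vectors $a_n\in\cL$ with $|a_n|\to\infty$. Since $Q''$ is compact, $Q_n\wto0$. Lemma~\ref{lem:replace} provides $Q_n'\in\cK$ with
\[
\rho_{Q_n'}=\rho_{Q'}+\rho_{Q''}(\cdot-a_n)+o(1)\ \text{ in }\cC,\qquad\cF[Q_n']\to\cF[Q']+\cF[Q''].
\]
Let $\Phi_n$ be the normalized antisymmetrization of $\Psi'\otimes\Psi_n''$. For large $n$ the two clusters have disjoint supports, so $\rho_{\Phi_n}=\rho_{\Psi'}+\rho_{\Psi''}(\cdot-a_n)$ and
\[
\langle\Phi_n,H_N(0)\Phi_n\rangle=\langle\Psi',H_k(0)\Psi'\rangle+\langle\Psi'',H_{N-k}(0)\Psi''\rangle+O(|a_n|^{-1}).
\]
The cross terms in $D(\rho_{\Phi_n},\rho_{Q_n'})$ tend to $0$, because the translates of a fixed element of $\cC$ by $\pm a_n$ converge weakly to $0$. Thus $\cE[\Phi_n,Q_n']\to\cE[\Psi',Q']+\cE[\Psi'',Q'']$, and
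\begin{equation}\label{eq:subadd}
E(N)\leq E(k)+E(N-k).
\end{equation}

Suppose that equality holds for some $k$. Taking $\varepsilon=1/\ell$ and $n=n(\ell)$ large, we obtain a minimizing sequence for $E(N)$ whose $\ell$-th term is supported in $\{\max_{i,j}|x_i-x_j|\geq\ell\}$. However it is translated, this sequence converges weakly to $0$. So the compactness property in Theorem~\ref{thm:HVZ} implies~\eqref{eq:binding}.

\subsubsection*{Step 2. The polarization does not vanish}
From now on we assume~\eqref{eq:binding}, which is an empty condition if $N=1$. Let $(\Psi_n)$ be any minimizing sequence for $E(N)$, and choose $Q_n\in\cK$ with $\cE[\Psi_n,Q_n]\to E(N)$. By~\eqref{eq:coercive} and Lemma~\ref{lem:basic}(ii), $(\Psi_n)$ is bounded in $H^1$ and $(Q_n)$ is bounded in $\cQ$. Write $\rho_n=\rho_{\Psi_n}$ and $V_n=V_{Q_n}$.

Since $H_N(0)\geq N\Ep$ and $\cF[Q_n]\geq0$, we deduce from~\eqref{eq:subadd} and~\eqref{eq:one} that
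\[
\limsup_{n\to\infty}\int V_n\rho_n\leq E(N)-N\Ep\leq N\big(E(1)-\Ep\big)<0 .
\]
By~\eqref{eq:star}, $\liminf\norm{V_n}_*>0$. After translating $\Psi_n$ and $Q_n$ by lattice vectors, we may assume that $\liminf\norm{V_n}_{L^2(\Gamma)}>0$. Extract a subsequence such that $\Psi_n\wto\Psi$ in $H^1$ and $Q_n\wto Q\in\cK$. By Lemma~\ref{lem:basic}(iii), $V_n\to V_Q$ weakly in $\dot H^1$, hence strongly in $L^2_{\rm loc}$. Therefore $Q\neq0$ and $\cF[Q]>0$. We can thus fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
\cF[Q]\geq\delta\qquad\text{and}\qquad E(k)+E(N-k)\geq E(N)+\delta\quad\text{for }1\leq k\leq N-1 .
\end{equation}

\subsubsection*{Step 3. No particle escapes}
Lemma~\ref{lem:replace} with $Q'=0$ gives $Q_n'\in\cK$, with potentials $V_n'=V_{Q_n'}$, such that
\begin{equation}\label{eq:split}
\cF[Q_n]=\cF[Q]+\cF[Q_n']+o(1),\qquad V_n-V_n'\to V_Q\ \text{ in }L^6 .
\end{equation}
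Fix $R\geq1$. Take smooth functions with $\chi^2+\eta^2=1$ and $|\nabla\chi|+|\nabla\eta|\leq C/R$, such that $\eta=0$ on $B(0,R)$ and $\chi=0$ outside $B(0,2R)$. For $I\subset\{1,\dots,N\}$ let
\[
J_I=\prod_{j\in I}\chi(x_j)\prod_{j\notin I}\eta(x_j),\qquad\text{so that}\quad\sum_IJ_I^2=1 .
\]
The IMS formula reads
\[
H_N(V_n)=\sum_IJ_IH_N(V_n)J_I-\frac1{2m}\sum_I|\nabla J_I|^2,
\]
and its last term is $O(R^{-2})$. In the term of index $I$, we drop the repulsion between $I$ and $I^c$. We also replace $V_n$ by $V_Q$ for the particles in $I$, and by $V_n'$ for the others. Using~\eqref{eq:split}, we obtain
\begin{equation}\label{eq:IMS}
\cE[\Psi_n,Q_n]\geq\sum_I\Big\langle J_I\Psi_n,\Big(H_I(V_Q)+\cF[Q]+H_{I^c}(V_n')+\cF[Q_n']\Big)J_I\Psi_n\Big\rangle+r_n-\frac C{R^2}+o(1).
\end{equation}
Here $H_I(W)$ is the operator $H_{|I|}(W)$ acting on the variables in $I$, and
\[
r_n=\int\big(\chi^2(V_n-V_Q)+\eta^2(V_n-V_n')\big)\rho_n .
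\]
By~\eqref{eq:star}, \eqref{eq:split} and the convergence $V_n\to V_Q$ in $L^2_{\rm loc}$, we have $\limsup|r_n|\leq C\norm{\eta^2V_Q}_{L^6}$.

The function $J_I\Psi_n$ is antisymmetric in the variables of $I$, and also in those of $I^c$. So~\eqref{eq:linear} bounds the operator in~\eqref{eq:IMS} from below by $E(|I|)+E(N-|I|)$. For $I=\emptyset$ it gives the better bound $\cF[Q]+E(N)$. By~\eqref{eq:delta}, the bound is at least $E(N)+\delta$ for every $I$ except $I=\{1,\dots,N\}$, for which it equals $E(N)$. For that set, $J_I$ is supported in $\{\max_j|x_j|\leq2R\}$. Letting $n\to\infty$ in~\eqref{eq:IMS}, we conclude that
\[
\delta\,\limsup_{n\to\infty}\int_{\max_j|x_j|>2R}|\Psi_n|^2\leq\frac C{R^2}+C\norm{V_Q}_{L^6(\{|x|\geq R\})} .
\]
The right side tends to $0$ as $R\to\infty$. Together with Rellich's theorem, this shows that $\Psi_n\to\Psi$ strongly in $L^2(\R^{3N})$. In particular $\Psi$ is a wave function.

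\subsubsection*{Step 4. Convergence in $H^1$}
The densities $\rho_n$ converge to $\rho_\Psi$ in $L^1$ and are bounded in $L^3$ by Sobolev's inequality, so they converge in $L^{6/5}$. Hence $\int V_n\rho_n\to\int V_Q\rho_\Psi$. Also $\liminf\cF[Q_n]\geq\cF[Q]$ by~\eqref{eq:split}. Therefore
\begin{equation}\label{eq:end}
\limsup_{n\to\infty}\langle\Psi_n,H_N(0)\Psi_n\rangle+\int V_Q\rho_\Psi+\cF[Q]\leq E(N)\leq\cE[\Psi]\leq\cE[\Psi,Q],
\end{equation}
which implies $\limsup\langle\Psi_n,H_N(0)\Psi_n\rangle\leq\langle\Psi,H_N(0)\Psi\rangle$. For large $C$, the form of $H_N(0)+C$ is an inner product equivalent to that of $H^1(\R^{3N})$. The weak convergence $\Psi_n\wto\Psi$ in $H^1$ is thus strong. The two ends of~\eqref{eq:end} then coincide, so $\cE[\Psi]=E(N)$. This completes the proof of Theorem~\ref{thm:one} ($N=1$) and of Theorem~\ref{thm:HVZ} ($N\geq2$).\qed

\begin{thebibliography}{99}

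\bibitem{AG} I.~Anapolitanos and M.~Griesemer, \emph{Multipolarons in a constant magnetic field}, Ann. Henri Poincar\'e 15 (2014), 1037--1059. arXiv:1204.5660.

\bibitem{BL} H.~Brezis and E.~H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CDL} \'E.~Canc\`es, A.~Deleurence and M.~Lewin, \emph{A new approach to the modelling of local defects in crystals: the reduced Hartree-Fock case}, Commun. Math. Phys. 281 (2008), 129--177.

\bibitem{CL} \'E.~Canc\`es and M.~Lewin, \emph{The dielectric permittivity of crystals in the reduced Hartree-Fock approximation}, Arch. Ration. Mech. Anal. 197 (2010), 139--177.

\bibitem{FLST} R.~L. Frank, E.~H. Lieb, R.~Seiringer and L.~E. Thomas, \emph{Stability and absence of binding for multi-polaron systems}, Publ. Math. Inst. Hautes \'Etudes Sci. 113 (2011), 39--67.

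\bibitem{HLS} C.~Hainzl, M.~Lewin and \'E.~S\'er\'e, \emph{Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal. 192 (2009), 453--499.

\bibitem{Halmos} P.~R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. 76 (1970), 887--933.

\bibitem{Lewin} M.~Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.

\bibitem{LR-macro} M.~Lewin and N.~Rougerie, \emph{Derivation of Pekar's polarons from a microscopic model of quantum crystals}, SIAM J. Math. Anal. 45 (2013), 1267--1301. arXiv:1108.5931.

\bibitem{LR} M.~Lewin and N.~Rougerie, \emph{On the binding of polarons in a mean-field quantum crystal}, ESAIM Control Optim. Calc. Var. 19 (2013), 629--656. arXiv:1202.5103.

\bibitem{Lieb77} E.~H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. 57 (1977), 93--105.

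\bibitem{Lieb83} E.~H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{RS4} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\end{thebibliography}

\end{document}
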